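\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RCA}{\mathbf{RCA}_0}
\newcommand{\ACA}{\mathbf{ACA}_0}
\newcommand{\PA}{\mathbf{PA}}
\newcommand{\WO}{\operatorname{WO}}
\newcommand{\eps}{\varepsilon_0}

\title{The logical strength of Rao's degree sequence conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.~B.~Rao conjectured, and Chudnovsky and Seymour proved, that the degree sequences of finite graphs are well-quasi-ordered by a containment relation based on induced subgraphs. We determine the exact strength of this theorem. The maximal order type of Rao's relation is $\eps^\omega$, and the theorem is equivalent over $\RCA$ to the well-foundedness of this ordinal. For split graphs the corresponding ordinal is $\eps$. It follows that Rao's conjecture cannot be proved in $\ACA$, and that a finite form of it is independent of Peano arithmetic. Our upper bound does not rely on the theorem of Chudnovsky and Seymour, so that it also provides a new and short proof of the conjecture.
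\end{abstract}

\maketitle

\section{Summary of the results}\label{sect:summary}

We determine which axioms are needed for a well-known theorem on degree sequences. This section states the results and relates the proofs to earlier work. Section~\ref{sect:foundational} comments on their meaning, and the proofs occupy the rest of the paper.

All graphs are finite and simple. Two graphs are \emph{degree-equivalent} if they have the same vertices and each vertex has the same degree in both. We write $H\preceq G$ if $H$ is isomorphic to an induced subgraph of some graph that is degree-equivalent to $G$. This quasi order, known as Rao containment, depends on the degree sequences of $H$ and $G$ only. A sequence $q_0,q_1,\dots$ in a quasi order is \emph{bad} if there are no $i<j$ with $q_i\leq q_j$, and a quasi order without infinite bad sequences is a \emph{well quasi order}. Rao~\cite{rao} conjectured that $\preceq$ is a well quasi order. Some thirty years later, this was confirmed by M.~Chudnovsky and P.~Seymour~\cite{chudnovsky-seymour}. Their long proof gives a central role to \emph{split graphs}, in which the vertex set is the union of a clique and a stable set. For bounded degrees, short proofs are due to C.~Altomare~\cite{altomare} and V.~Sivaraman~\cite{sivaraman}.

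Each theorem of this kind raises two standard problems. The first is to compute the \emph{maximal order type} $o(Q)$ of the well quasi order $Q$. This is the rank of the tree of finite bad sequences or, equivalently, the largest order type of a linear extension of the associated partial order~\cite{dejongh-parikh,kriz-thomas}. The second is to find the strength of the theorem in the sense of reverse mathematics; we refer to~\cite{simpson-book} for the systems $\RCA$ and $\ACA$. These problems have been studied for Higman's lemma~\cite{simpson-hilbert}, Kruskal's theorem~\cite{simpson-trees,rathjen-weiermann} and the graph minor theorem~\cite{frs,krombholz-rathjen}. As far as we know, no bounds have been published in the case of Rao's conjecture. We solve both problems for it.

Let $\eps$ be the least ordinal $\gamma$ with $\omega^\gamma=\gamma$. The ordinals below $\eps^\omega=\omega^{\eps\cdot\omega}$ can be written as $\eps^k\cdot\alpha_k+\dots+\eps\cdot\alpha_1+\alpha_0$ with coefficients $\alpha_i<\eps$ in Cantor normal form. This yields a primitive recursive notation system, to which the well-foundedness statements $\WO(\eps)$ and $\WO(\eps^\omega)$ refer. In Theorem~\ref{thm:main} we show
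\[
o(\text{graphs},\preceq)=\eps^\omega\qquad\text{and}\qquad o(\text{split graphs},\preceq)=\eps,
\]
and we establish the following equivalences in $\RCA$:
\begin{align*}
\text{Rao's conjecture}\quad&\Longleftrightarrow\quad\WO(\eps^\omega),\\
\text{Rao's conjecture for split graphs}\quad&\Longleftrightarrow\quad\WO(\eps).
\end{align*}
Corollary~\ref{cor:finite} extracts a true statement about finite graphs that is unprovable in Peano arithmetic~($\PA$).

Two notions are used throughout. A \emph{quasi embedding} is a map $e$ between quasi orders such that $e(p)\leq e(q)$ implies $p\leq q$. It sends bad sequences to bad sequences. A \emph{reification} of $Q$ assigns an ordinal $r(s)$ to each finite bad sequence $s$ in~$Q$, including the empty sequence $\langle\rangle$, so that proper extensions receive smaller ordinals. It witnesses $o(Q)\leq r(\langle\rangle)$. Our lower bounds come from quasi embeddings of ordinals (Section~\ref{sect:lower}), and our upper bounds from reifications (Sections~\ref{sect:tame} to~\ref{sect:upper}).

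Both rest on a numerical description of $\preceq$ in terms of the slack in the Erd\H{o}s--Gallai inequalities (Section~\ref{sect:slack}). M.~Barrus~\cite{barrus} has shown that the last and the largest of the principal Erd\H{o}s--Gallai differences are monotone under~$\preceq$. We consider the slack for all pairs of disjoint vertex sets and obtain a condition that is also sufficient. From~\cite{chudnovsky-seymour} we take the strategy of reducing to graphs that are almost split, and of viewing a split graph as an oriented complete bipartite graph. The iteration of Higman's lemma in Section~\ref{sect:pieces} is familiar from sequences with gap condition, which were analyzed by K.~Sch\"utte and S.~Simpson~\cite{schuette-simpson}. To turn this iteration into ordinals, we use the uniform primitive recursive reifications of A.~Freund~\cite{freund}.

\section{Foundational remarks}\label{sect:foundational}

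A long-standing aim of mathematical logic is to find the incompleteness of $\PA$ within ordinary mathematical work (see e.\,g.~\cite{friedman-fom}). The known examples tend to be of two kinds. The Paris--Harrington principle~\cite{paris-harrington} and the theorem of Sch\"utte and Simpson lie just beyond $\PA$, but they were formulated by logicians with this purpose in mind. Kruskal's theorem and the graph minor theorem arose in combinatorics, but they are far stronger than $\PA$, and one has to restrict them in order to reach the level of~$\eps$. Rao's conjecture was posed and proved by graph theorists for their own reasons. Over $\ACA$, which is conservative over $\PA$, it is equivalent to the well-foundedness of Gentzen's ordinal $\eps$, without any modification of the statement.

Our result also explains why the short proofs of the bounded case have no direct extension. These proofs apply the lemmas of Dickson and Higman a fixed number of times, and both lemmas are available in $\ACA$. No argument within that system can establish the full conjecture, even for split graphs. In the proof below, the number of nested applications of Higman's lemma depends on the first terms of the given sequence. On the other hand, the conjecture does follow from $\ACA$ together with induction for all formulas, since this theory proves $\WO(\eps)$.

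Statements marked with $\RCA$ are proved in that system. The maps that they provide are primitive recursive, uniformly in all numerical parameters. Whenever a proof makes a choice, it does so from an explicitly bounded set, and we take the object with least code. Induction is applied to $\Pi^0_1$-formulas only. We use three classical theorems on finite graphs, due to Tutte, to Erd\H{o}s and Gallai, and to Gale and Ryser. Their usual proofs are finite and go through in~$\RCA$.

\section{Analyzing Rao containment}\label{sect:slack}

In this section we remove the quantifier over degree-equivalent graphs from the definition of~$\preceq$. For an integer $a$ we put $a^+=\max(a,0)$ and $a^-=\max(-a,0)$. If $w$ is an integer-valued function and $Y$ is a finite set, then $w(Y)$ abbreviates $\sum_{v\in Y}w(v)$.

\begin{definition}
A \emph{signing} of a graph $G$ is a map $x:V(G)\to\{-1,0,1\}$. A pair of distinct vertices $u,v$ has \emph{cost} $(x_u+x_v)^-$ if it is an edge, and $(x_u+x_v)^+$ if it is not. The \emph{slack} $\sigma_G(x)\geq0$ is the total cost of all unordered pairs. A \emph{slack embedding} of $H$ into $G$ is an injection $f:V(H)\to V(G)$ such that
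\[
\delta_f(x):=\sigma_G(x)-\sigma_H(x\circ f)\geq0
\]
holds for every signing $x$ of $G$.
\end{definition}

Write $d_G$ for the degree function, $n$ for the number of vertices, $S=x^{-1}(1)$ and $T=x^{-1}(-1)$. From $a^-=a^+-a$ we get
\begin{equation}\label{eq:slack}
\begin{aligned}
\sigma_G(x)&=\sum_{\{u,v\}}(x_u+x_v)^+-\sum_vd_G(v)x_v\\
&=\sum_{v\in S}(n-1-d_G(v))+\sum_{v\in T}d_G(v)-|S|\cdot|T|.
\end{aligned}
\end{equation}
In particular, degree-equivalent graphs have the same slack. Given an injection $f:V(H)\to V(G)$ with image $U$, let $L$ be the graph on $V(G)$ whose edges are all pairs that are not contained in~$U$. Put $b(v)=d_G(v)-d_H(f^{-1}(v))$ for $v\in U$ and $b(v)=d_G(v)$ for $v\notin U$. Then~\eqref{eq:slack} yields
\begin{equation}\label{eq:delta}
\delta_f(x)=\sum_{uv\in E(L)}(x_u+x_v)^+-\sum_vb(v)x_v=\sum_{v\in S}d_{L-T}(v)-b(S)+b(T).
\end{equation}

\begin{proposition}[$\RCA$]\label{prop:criterion}
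An injection $f:V(H)\to V(G)$ is a slack embedding if, and only if, it is an isomorphism onto an induced subgraph of some graph that is degree-equivalent to~$G$. Hence $H\preceq G$ holds precisely if there is a slack embedding.
\end{proposition}
\begin{proof}
The condition on the right is sufficient because costs are non-negative and slack is invariant under degree-equivalence. Conversely, assume $\delta_f\geq0$. It is enough to find a spanning subgraph of $L$ with degree function~$b$, since we can then add the copy of $H$ on~$U$. The signing with $S=\emptyset$ and $T=\{v\}$ shows $b(v)\geq0$, and $b(V(G))$ is even.

For a signing $x$, let $q(x)$ count the components $C$ of $L-(S\cup T)$ such that $b(C)+e(C,S)$ is odd, where $e(C,S)$ is the number of edges of $L$ between $C$ and~$S$. Tutte's factor theorem~\cite{tutte} states that the desired subgraph exists if the right side of~\eqref{eq:delta} is at least $q(x)$ for all~$x$. We also use the accompanying parity relation $\delta_f(x)-q(x)\equiv b(V(G))\pmod 2$, which follows by summing $b(C)+e(C,S)$ over all components.

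If $x$ vanishes at some vertex outside $U$, then $L-(S\cup T)$ is connected. Thus the even number $\delta_f(x)-q(x)$ is at least $-1$ and hence non-negative. Otherwise the zeros of $x$ lie in $U$, so that they are pairwise non-adjacent in~$L$. If we change the value at such a vertex $u$ to $\pm1$, then $\delta_f$ changes by $\pm(e(\{u\},S)-b(u))$, independently of changes at the other zeros. A suitable choice of signs produces a signing $y$ with $0\leq\delta_f(y)\leq\delta_f(x)-q(x)$.
\end{proof}

We write $y\sqsubseteq x$ if $y$ arises from $x$ by changing some values to zero. Let $x\sqcup y$ be the pointwise sign of $x+y$, and put $x\sqcap y=x+y-(x\sqcup y)$. Thus $x\sqcap y$ keeps the values on which $x$ and $y$ agree and is zero elsewhere.

\begin{lemma}[$\RCA$]\label{lem:uncross}
\textup{(a)} We have $\sigma_G(x\sqcup y)\leq\sigma_G(x)+\sigma_G(y)$.

\textup{(b)} Consider an injection $f:V(H)\to V(G)$ and a signing $x$ with $\delta_f(x)=0$. If we have $\delta_f(y)\geq0$ whenever $y\sqsubseteq x$ or $x\sqsubseteq y$, then $f$ is a slack embedding.
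\end{lemma}
\begin{proof}
Put $z=x\sqcup y$ and $m=x\sqcap y$. Due to $m\sqsubseteq z$, the numbers $z_u+z_v$ and $m_u+m_v$ cannot have strictly opposite signs. This gives
\[
(z_u+z_v)^++(m_u+m_v)^+=(x_u+x_v+y_u+y_v)^+\leq(x_u+x_v)^++(y_u+y_v)^+.
\]
By~\eqref{eq:slack} and~\eqref{eq:delta}, the inequality $\phi(x\sqcup y)+\phi(x\sqcap y)\leq\phi(x)+\phi(y)$ follows for both $\phi=\sigma_G$ and $\phi=\delta_f$. The first case implies~(a). Under the assumptions of~(b), the second case yields $\delta_f(y)\geq\delta_f(x\sqcup y)$ for every~$y$. Two applications show $\delta_f(y)\geq\delta_f(x\sqcup(x\sqcup y))$, which is non-negative because of $x\sqsubseteq x\sqcup(x\sqcup y)$.
\end{proof}

\section{From Rao's conjecture to well-foundedness}\label{sect:lower}

We now construct a quasi embedding of $\eps^{k+1}$ into the graphs, for each $k\in\mathbb N$. The graphs in question are chains of blocks. A signing of small slack cannot divide a block, and the slack between consecutive blocks can be prescribed.

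\begin{definition}\label{def:chain}
Consider positive \emph{sizes} $n_1,\dots,n_m$, natural numbers $\ell_j<n_j$ for $1\leq j<m$ (the \emph{levels}), and a natural number $k<n_m$. The associated \emph{chain graph} consists of $m$ blocks. Block $j$ is the disjoint union of four sets $A_j',A_j'',B_j',B_j''$ with $n_j$ vertices each. Put $A_j=A_j'\cup A_j''$ and $B_j=B_j'\cup B_j''$. The edges are
\begin{enumerate}[label=(\roman*)]
\item all pairs within $A_1\cup\dots\cup A_m$,
\item all pairs between $A_j'$ and $B_j'$, and all pairs between $A_j''$ and $B_j''$,
\item all pairs between $A_i$ and $B_j$ for $i<j$,
\item exactly $\ell_j$ pairs between $B_j$ and $A_{j+1}$, and exactly $k$ pairs within $B_m$.
\end{enumerate}
Under a signing, block $j$ is \emph{on} if the values are $1$ on $A_j$ and $-1$ on $B_j$. It is \emph{off} if all its values are zero.
\end{definition}

It does not matter which pairs are selected in~(iv). For $k=0$ the graph is split.

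\begin{lemma}[$\RCA$]\label{lem:chain}
The following hold for any signing $x$ of a chain graph.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If the first $p$ blocks are on and the others are off, where $1\leq p<m$, then $\sigma(x)=\ell_p$.
\item If $\sigma(x)<n_j$, then block $j$ is on or off.
\item If $\sigma(x)<\min(\ell_j,n_{j+1})$, then blocks $j$ and $j+1$ are both on or both off.
\item If block $m$ is on, then $\sigma(x)\geq2k$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the only pairs of positive cost are the edges between $B_p$ and $A_{p+1}$. Part (d) is due to the edges within~$B_m$.

For (b), put $y=x$ on $A_j$ and $y=-x$ on $B_j$. Orient the pairs between $A_j$ and $B_j$ according to the cycle $A_j'\to B_j'\to A_j''\to B_j''\to A_j'$. Then an arc $u\to v$ costs $(y_v-y_u)^+$. Fewer than $n_j$ arcs have positive cost, so each of the four sets contains a vertex that meets no such arc. The function $y$ is constant on these four vertices, because they form a directed cycle. Each vertex of the block has an in-neighbour and an out-neighbour among them, so $y$ is constant on the block. The value $-1$ is impossible, as the edges within $A_j$ would then cost $2n_j(2n_j-1)$.

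In (c), both blocks are on or off by~(b). If only block $j$ is on, the edges between $B_j$ and $A_{j+1}$ cost~$\ell_j$. If only block $j+1$ is on, those between $A_j$ and $B_{j+1}$ cost $4n_jn_{j+1}$.
\end{proof}

For $\gamma=\omega^{\gamma_1}+\dots+\omega^{\gamma_n}<\eps$ in Cantor normal form, let $T(\gamma)$ be the rooted tree with immediate subtrees $T(\gamma_1),\dots,T(\gamma_n)$. In particular, $T(0)$ is a single node, of depth and height zero. Two facts follow by induction over terms. First, the height of $T(\gamma)$ is weakly increasing in~$\gamma$. Secondly, we have $\gamma\leq\gamma'$ if some injection $T(\gamma)\to T(\gamma')$ preserves the root and the parent relation.

\begin{definition}\label{def:Gk}
Consider $\alpha=\eps^k\cdot\alpha_k+\dots+\alpha_0<\eps^{k+1}$, and let $h_i$ be the height of $T(\alpha_i)$. Put $N_{k+1}=k+1$ and $N_i=N_{i+1}+2h_i+1$ for $i\leq k$. The chain graph $G_k(\alpha)$ has parameter $k$ and one block for each node of the trees $T(\alpha_0),\dots,T(\alpha_k)$. The trees are listed in this order, and each is traversed in preorder. A node of depth $j$ in $T(\alpha_i)$ has size $N_i-j$. The level after this node is $i$ if it is the last node of $T(\alpha_i)$. Otherwise the level is $i+j'$, where $j'$ is the depth of the parent of the next node.
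\end{definition}

Note that the levels $\ell$ and sizes $n$ that belong to $T(\alpha_i)$ satisfy
\begin{equation}\label{eq:sizes}
i\leq\ell\leq k+h_i<N_{i+1}+h_i<n\leq N_i.
\end{equation}
In particular, the conditions of Definition~\ref{def:chain} are met.

\begin{proposition}[$\RCA$]\label{prop:lower}
For $\alpha,\beta<\eps^{k+1}$, the relation $G_k(\alpha)\preceq G_k(\beta)$ implies $\alpha\leq\beta$.
\end{proposition}
\begin{proof}
Let $f$ be a slack embedding. By a \emph{cut} we mean a position between two consecutive blocks of $G_k(\beta)$. If we compose the signing from Lemma~\ref{lem:chain}(a) with~$f$, then a cut of level $\ell$ induces a signing of $G_k(\alpha)$ with slack at most~$\ell$. This signing is non-zero at $v$ precisely if $f(v)$ lies before the cut.

Suppose that $\alpha>\beta$. Let $i$ be maximal with $\alpha_i\neq\beta_i$, so that $\alpha_i>\beta_i$. The numbers $N_{i+1},\dots,N_{k+1}$ are the same for both graphs, and the heights $h$ of $T(\alpha_i)$ and $h'$ of $T(\beta_i)$ satisfy $h\geq h'$.

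We first show that no vertex belonging to $T(\alpha_i)$ is mapped to a block before $T(\beta_i)$. For $i=0$ there are no such blocks. For $i>0$, the cut in front of $T(\beta_i)$ has level $i-1$. By~\eqref{eq:sizes} and Lemma~\ref{lem:chain}(c), the blocks of $T(\alpha_i),\dots,T(\alpha_k)$ are all on or all off under the induced signing. Part~(d) of the lemma shows that they are off, as $i-1<2k$.

By~\eqref{eq:sizes} and $h\geq h'$, the sizes in $T(\alpha_i)$ exceed all levels that belong to $T(\beta_i),\dots,T(\beta_k)$. In view of Lemma~\ref{lem:chain}(b), each block of $T(\alpha_i)$ is thus mapped into a single block. The blocks after $T(\beta_i)$ have size at most $N_{i+1}$, which is too small. So $f$ induces a map $g:T(\alpha_i)\to T(\beta_i)$ that does not decrease sizes. The root of $T(\alpha_i)$ has size $N_{i+1}+2h+1$. This forces $h=h'$, and it forces $g$ to preserve the root. Now nodes of equal depth have equal size in the two trees. Hence, if $g(u)$ has the same depth as $u$, the block of $u$ fills the block of $g(u)$, and no other node is sent to~$g(u)$.

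We show by induction over the depth that $g$ preserves depths and the parent relation. Assume that $u$ and $g(u)$ have depth $j$, and let $v$ be a child of~$u$. We claim that $g(v)$ lies in the subtree with root $g(u)$. This is clear for $j=0$. For $j>0$, the subtree occupies an interval of blocks, and the one or two cuts that bound this interval have level less than $i+j$. All levels between $u$ and $v$ in $G_k(\alpha)$ are at least $i+j$. By Lemma~\ref{lem:chain}(c), the bounding cuts do not separate $g(u)$ from $g(v)$, which proves the claim. We have seen that $g(v)\neq g(u)$, and the depth of $g(v)$ is at most $j+1$ because $g$ does not decrease sizes. So $g(v)$ is a child of~$g(u)$.

It follows that $g$ is injective as well. We obtain $\alpha_i\leq\beta_i$, against our assumption.
\end{proof}

\section{From tame graphs to finite sequences}\label{sect:tame}

The remaining sections are devoted to the upper bound. In the present one we treat a class of graphs that includes those of bounded degree.

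Given quasi orders $X$ and $Y$, we write $X+Y$ for the disjoint union and $X\times Y$ for the product with the componentwise order. By $X^*$ we denote the finite sequences with Higman's order, in which a sequence lies below another if it is termwise below a subsequence. A \emph{Higman order} is built from the empty order by finitely many applications of these three operations. Examples are the one-point order $\emptyset^*$, all finite antichains, and $\mathbb N\cong(\emptyset^*)^*$. We use the following known result.

\begin{proposition}[$\RCA$]\label{prop:higman}
Each Higman order $Z$ has a reification $r_Z$ with values below $\eps$, such that $r_Z(s)$ is a primitive recursive function of $s$ and of the expression that defines~$Z$.
\end{proposition}

In~\cite[Section~6]{freund}, the Higman orders are represented by the ``low types'', with products given by Lemma~6.6. In the notation of that paper we can take $r_Z(s)=o(Z[s])$, by its Corollary~6.10 and Proposition~6.12. These results are stated for $\PA$, but the inductions in their proofs concern primitive recursive properties. For earlier constructions of this kind see~\cite{simpson-hilbert,hasegawa}.

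Let us call a quasi order \emph{small} if it comes with a quasi embedding into a Higman order. Small orders are closed under the three operations above, and they inherit reifications with values below~$\eps$. To show that $Q$ is small, it suffices to give finitely many invariants with values in small orders, such that $p\leq q$ holds whenever each invariant of $p$ is at most the corresponding invariant of~$q$. An invariant with values in a finite antichain will be called \emph{exact}, since the inequality then amounts to equality.

\begin{definition}\label{def:tame}
Let $k\geq1$. A \emph{$k$-tame graph} is a graph $G$ with the following data:
\begin{enumerate}[label=(\roman*)]
\item a partition of $V(G)$ into colour classes $V_1,\dots,V_k$, which may be empty;
\item for each $i$, a graph $F_i$ of maximum degree at most $k$, which is either $G[V_i]$ or its complement;
\item for all $i<j$, a graph $F_{ij}$, which is either the bipartite graph of $G$ between $V_i$ and $V_j$ or its bipartite complement, together with a designation of one class as \emph{rows} and the other as \emph{columns}, such that all rows have degree at most $k$ in~$F_{ij}$;
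\item a weight function $\rho:V(G)\to\mathbb Z$ with $\sum_v|\rho(v)|\leq k$.
\end{enumerate}
These objects form a quasi order $\mathcal T_k$. We put $G\leq G'$ if there is a slack embedding of $G$ into $G'$ that preserves colours and weights, and whose image contains all vertices of non-zero weight.
\end{definition}

Note that the degrees of the columns are not bounded. This is the main difficulty in the next proof. The treatment of the graphs $F_i$ follows Sivaraman~\cite{sivaraman}.

\begin{proposition}[$\RCA$]\label{prop:tame}
The order $\mathcal T_k$ is small.
\end{proposition}
\begin{proof}
For each graph $F_{ij}$, list the columns so that their degrees satisfy $e_1\geq e_2\geq\cdots$, and continue this sequence with zeros. A column is \emph{early} if its position is at most $3k$, and \emph{late} otherwise. Let $\lambda_m$ be the number of rows of degree at least~$m$. Put
\[
s_m=\sum_{l=1}^m(\lambda_l-e_l)\qquad\text{and}\qquad N=\sum_{l\geq k}e_l.
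\]
We have $s_m\geq0$, since a row of degree $d$ has at most $\min(d,m)$ neighbours among $m$ columns. Let $a$ be minimal with $N<2^a$. We use the following invariants.
\begin{enumerate}[label=(\arabic*)]
\item The alternatives chosen in (ii) and (iii), and the number $\sum_v|\rho(v)|$, all exact.
\item For each $F_i$, the number of non-isolated vertices modulo $k^2+k$, exact.
\item For each $F_{ij}$, the parity of $a$, exact. In addition, the numbers $2^a-N$, $s_m$ for $m<k$, and $e_m-e_{m+1}$ for $m<3k$, all in the order~$\mathbb N$.
\item The sequence of vertex labels, in Higman's order. The exact part of a label records the colour, the weight, the degree in $F_i$, the degrees as a row, and for each role as a column the position or the fact that it is late. The remaining part lists the degrees as a column, each in the order~$\mathbb N$.
\end{enumerate}
Assume that all invariants of $G$ are at most those of $G'$, whose data we mark with primes. From (4) we get an injection $f:V(G)\to V(G')$. Vertices outside its image will be called \emph{unused}. The map $f$ preserves colours and weights, and unused vertices have weight zero by~(1). We will replace each $F_i'$ and $F_{ij}'$ by a graph with the same degrees (and the same bipartition) that induces $f(F_i)$ or $f(F_{ij})$ on the image of~$f$. By~(1), this turns $G'$ into a degree-equivalent graph in which $f$ is an induced embedding. Proposition~\ref{prop:criterion} then completes the proof.

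Consider $F_i'$. The degrees of its unused vertices are at most $k$ and have even sum. By~(2), the number $n$ of positive degrees among them is zero or at least $k^2+k$. In the second case, these degrees $d_1\geq\dots\geq d_n$ satisfy
\[
d_1+\dots+d_m\leq m(m-1)+\sum_{l>m}\min(d_l,m)\qquad\text{for }1\leq m\leq n.
\]
Indeed, we have $mk\leq m(m-1)$ for $m>k$ and $mk\leq n-m$ for $m\leq k$. By the Erd\H{o}s--Gallai theorem~\cite{erdos-gallai}, the degrees are realized by a graph on the unused vertices. We take its disjoint union with $f(F_i)$.

Now consider $F_{ij}'$. For the column in position $l$, let $z_l\geq0$ be its degree minus the degree of its preimage, where nothing is subtracted if it is unused. We look for a bipartite graph between the unused rows and all columns, in which the rows retain their degrees and the columns have degrees~$z_l$. Its union with $f(F_{ij})$ will be as required. The number of unused rows of degree at least $m$ is $\mu_m=\lambda_m'-\lambda_m$. So we have $\mu_1\geq\mu_2\geq\cdots$, $\mu_{k+1}=0$ and $\sum_l\mu_l=\sum_lz_l$. According to the Gale--Ryser theorem~\cite{gale,ryser}, the desired graph exists if each set $J$ of column positions satisfies
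\begin{equation}\label{eq:gale-ryser}
\sum_{l\in J}z_l\leq\mu_1+\dots+\mu_{|J|}.
\end{equation}
This is clear for $|J|\geq k$. Assume that $J$ consists of $m$ early and $c$ late positions, with $m+c<k$. As $f$ preserves early positions, these satisfy $z_l=e_l'-e_l$. By (3), the values $z_l$ are weakly decreasing on the early positions. So the early part of $J$ contributes at most
\[
z_1+\dots+z_m=\mu_1+\dots+\mu_m-u\qquad\text{with }u=s_m'-s_m\geq0.
\]
It remains to bound the late part by $u+\mu_{m+1}+\dots+\mu_{m+c}$.

We have $\sum_{l\geq k}z_l=N'-N$, which shows $N'\geq N$. If $N'=N$, the late part is zero. Otherwise (3) excludes $a'=a$ and $a'=a+1$, so that we get $N'\geq2N$. For each late position $l$ this implies
\[
z_l\leq e_l'\leq\frac{N'}{2k}\leq\frac{N'-N}{k}.
\]
Since the sequence $\mu$ is weakly decreasing with at most $k$ non-zero terms, we also have
\[
u+\mu_{m+1}+\dots+\mu_{m+c}\geq\frac ck\Bigl(u+\sum_{l>m}\mu_l\Bigr)=\frac ck\sum_{l>m}z_l\geq c\cdot\frac{N'-N}{k}.
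\]
This establishes~\eqref{eq:gale-ryser}.
\end{proof}

\section{A reification for the split part}\label{sect:pieces}

Given a signing $x$, we want to analyze the slack of the signings $y\sqsubseteq x$. The second line of~\eqref{eq:slack} suggests the following notion, which makes no reference to a graph.

\begin{definition}
A \emph{piece} $P$ consists of disjoint finite sets $A$ and $B$, its \emph{sides}, and a function $w:A\cup B\to\mathbb Z$. For $Y\subseteq V(P):=A\cup B$ we put
\[
\tau_P(Y)=w(Y)-|Y\cap A|\cdot|Y\cap B|.
\]
The number $\tau_P(V(P))$ is the \emph{total} of $P$. We write $P\leq Q$ if the totals are equal and there is an injection $f:V(P)\to V(Q)$ that preserves both sides and satisfies $\tau_P(f^{-1}(Y))\leq\tau_Q(Y)$ for all $Y\subseteq V(Q)$.
\end{definition}

Two vertices are \emph{opposite} if they lie on different sides. By considering each opposite pair separately, one verifies
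\begin{multline}\label{eq:defect}
\tau_P(X)+\tau_P(Y)-\tau_P(X\cap Y)-\tau_P(X\cup Y)\\
=|\{(u,v)\in(X\setminus Y)\times(Y\setminus X)\mid u,v\text{ opposite}\}|.
\end{multline}
For $X\subseteq X'\subseteq V(P)$, the \emph{interval} $P[X,X']$ is the piece on $X'\setminus X$ in which each value $w(v)$ is reduced by the number of vertices in $X$ that are opposite to~$v$. It satisfies
\[
\tau_{P[X,X']}(Y)=\tau_P(X\cup Y)-\tau_P(X).
\]
A chain $\emptyset=X_0\subseteq\dots\subseteq X_m=V(P)$ determines a \emph{factorization} $P=P_1\cdots P_m$ into the intervals $P_i=P[X_{i-1},X_i]$.

\begin{lemma}[$\RCA$]\label{lem:glue}
Consider factorizations $P=P_1\cdots P_m$ and $Q=Q_1\cdots Q_n$ and a strictly increasing map $g$ with $P_i\leq Q_{g(i)}$ for all~$i$. Assume that each factor $Q_j$ with $j$ outside the image of $g$ has total zero and satisfies $\tau_{Q_j}\geq0$. Then $P\leq Q$.
\end{lemma}
\begin{proof}
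The definition of intervals yields
\[
\tau_Q(Y)=\sum_j\tau_{Q_j}(Y\cap V(Q_j))+\iota_Q(Y),
\]
where $\iota_Q(Y)$ counts the opposite pairs $u\notin Y$, $v\in Y$ such that $u$ lies in an earlier factor than~$v$. The same holds for~$P$. Let $f$ be the union of the given injections. It preserves the sides and the order of the factors, which gives $\iota_P(f^{-1}(Y))\leq\iota_Q(Y)$. The sums can be compared term by term. Finally, the totals agree because they are additive over factors.
\end{proof}

\begin{definition}
Let $K\geq1$. A set $Y\subseteq V(P)$ is \emph{low} if $\tau_P(Y)<K$. The piece $P$ is \emph{$K$-thin} if $\tau_P\geq0$, the set $V(P)$ is low, and for each set $U$ with exactly $K$ vertices on either side there is a low set $Y$ with $\emptyset\neq Y\cap U\neq U$.

For $j\leq K$, let $\mathcal C_j$ consist of all triples $(P,X,X')$ such that $P$ is $K$-thin, the sets $X\subseteq X'$ are low, and $\tau_P(Y)\geq j$ holds whenever $X\subsetneq Y\subsetneq X'$. We compare triples by comparing their intervals $P[X,X']$.
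\end{definition}

We show that the orders $\mathcal C_j$ are small, by descending recursion on~$j$. The base case is a reduction to the previous section.

\begin{lemma}[$\RCA$]\label{lem:atoms}
The order $\mathcal C_K$ is small.
\end{lemma}
\begin{proof}
Consider $(P,X,X')\in\mathcal C_K$ and write $R=P[X,X']=(A,B,w)$. Note that $\tau_R>-K$ and that the total of $R$ is less than~$K$. Put $c=3K$.

For an orientation of the complete bipartite graph between $A$ and $B$, let $I(v)$ be the set of in-neighbours of $v$, and put $\rho(v)=w(v)-|I(v)|$. If $\operatorname{in}(Y)$ denotes the number of arcs that enter $Y$ from outside, we have
\begin{equation}\label{eq:orientation}
\tau_R(Y)=\operatorname{in}(Y)+\rho(Y).
\end{equation}
Fix an orientation that minimizes $\sum_v|\rho(v)|$. No directed path leads from a vertex with $\rho>0$ to a vertex with $\rho<0$, since its reversal would decrease the sum. Let $Y$ be the set of vertices from which a vertex with $\rho<0$ can be reached. No arc enters $Y$, so~\eqref{eq:orientation} gives $\sum_v\rho(v)^-=-\tau_R(Y)<K$. As $\rho(V(R))$ is the total of $R$, we get $\sum_v|\rho(v)|<c$.

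Call $Z\subseteq V(R)$ \emph{tight} if $\operatorname{in}(Z)<c$. If $Y$ is low in $P$, then $Z=Y\cap V(R)$ is tight. Indeed, two applications of~\eqref{eq:defect}, together with $\tau_P\geq0$, yield
\[
\tau_R(Z)=\tau_P((Y\cap X')\cup X)-\tau_P(X)\leq\tau_P(Y)+\tau_P(X')<2K,
\]
and we have $\rho(Z)>-K$.

Choose a maximal set $A^\circ\subseteq A$ such that $|I(a)\mathbin\triangle I(a')|>6c$ holds for distinct $a,a'\in A^\circ$. Choose $B^\circ\subseteq B$ in the same way. We claim
\begin{equation}\label{eq:few}
\min(|A^\circ|,|B^\circ|)<K+2c+2.
\end{equation}

Call a set \emph{narrow} if it has fewer than $c$ vertices on at least one side. We count the vertices $a\in A^\circ$ that lie in some narrow tight set~$Z$. If $|Z\cap B|<c$, then $|I(a)|<2c$, which holds for at most one $a\in A^\circ$. To treat the case $|Z\cap A|<c$, pick a tight set $Z_0$ with $|Z_0\cap A|<c$ for which $|Z_0\cap B|$ is maximal. For $a\in Z\setminus Z_0$ we have $|I(a)|<|Z_0\cap B|+c$ because $Z$ is tight. Also, $I(a)$ misses fewer than $c$ elements of $Z_0\cap B$ because $Z_0$ is tight. Hence $|I(a)\mathbin\triangle(Z_0\cap B)|<3c$, which again holds for at most one $a\in A^\circ$. Including the elements of $Z_0$, at most $c+1$ vertices of $A^\circ$ lie in narrow tight sets. Reversing all arcs exchanges tight sets with their complements and preserves the sets $I(a)\mathbin\triangle I(a')$. So at most $c+1$ vertices of $A^\circ$ lie in narrow complements of tight sets. The same bounds hold for~$B^\circ$.

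If~\eqref{eq:few} fails, we can thus select a set $U$ with $K$ vertices on either side that avoids all vertices just counted. As $P$ is $K$-thin, there is a low set $Y$ with $\emptyset\neq Y\cap U\neq U$. Its trace $Y\cap V(R)$ is tight, so neither $Y\cap V(R)$ nor $V(R)\setminus Y$ is narrow. A vertex of $X\setminus Y$ would be opposite to at least $c$ vertices of $Y\setminus X$. This is impossible by~\eqref{eq:defect}, whose left side is less than~$2K$. Similarly, a vertex of $Y\setminus X'$ would be opposite to at least $c$ vertices of $X'\setminus Y$. We conclude that the low set $Y$ satisfies $X\subsetneq Y\subsetneq X'$. This contradicts the definition of $\mathcal C_K$ and proves~\eqref{eq:few}.

Let $G_R$ be the graph with clique $A$ and stable set $B$ in which $a\in A$ and $b\in B$ are adjacent if $a\to b$. Assume that the bound~\eqref{eq:few} holds for $A^\circ$; the other case is symmetric. Colour each $a\in A$ by an element $a^\circ\in A^\circ$ with $|I(a)\mathbin\triangle I(a^\circ)|\leq6c$, and each $b\in B$ by the set $\{a^\circ\in A^\circ\mid b\in I(a^\circ)\}$. Any colour class in $B$ is contained in $I(a^\circ)$ or disjoint from it. Accordingly, the vertices of colour $a^\circ$ all have at most $6c$ neighbours in that class, or they all have at most $6c$ non-neighbours. Together with $\rho$, this makes $G_R$ a $k$-tame graph, where $k$ depends on $K$ only. We use odd colours for $A$ and even colours for~$B$.

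The signing with values $1$ on $Y\cap A$, $-1$ on $Y\cap B$ and $0$ elsewhere has slack $\operatorname{in}(Y)$ in~$G_R$. By~\eqref{eq:orientation}, any injection that witnesses $G_R\leq G_{R'}$ in $\mathcal T_k$ will thus witness $R\leq R'$. So we have a quasi embedding of $\mathcal C_K$ into $\mathcal T_k$, and Proposition~\ref{prop:tame} applies.
\end{proof}

\begin{proposition}[$\RCA$]\label{prop:thin}
The $K$-thin pieces form a small order.
\end{proposition}
\begin{proof}
For $j<K$ we describe a quasi embedding
\[
\mathcal C_j\to\mathcal C_{j+1}+(\mathcal C_{j+1}\times\mathcal C_{j+1}^*\times\mathcal C_{j+1}).
\]
Given $(P,X,X')\in\mathcal C_j$, choose a maximal chain $X\subsetneq Y_1\subsetneq\dots\subsetneq Y_m\subsetneq X'$ of sets with $\tau_P(Y_i)=j$. If there is no such set, the triple lies in $\mathcal C_{j+1}$ and is sent to the first summand. Otherwise the chain divides $P[X,X']$ into $m+1$ factors, whose triples lie in $\mathcal C_{j+1}$ by maximality. We record the first factor, the sequence of middle factors, and the last factor. Each middle factor has total zero and a non-negative function $\tau$, because all sets between $Y_1$ and $Y_m$ have value at least~$j$. By Lemma~\ref{lem:glue}, our map is a quasi embedding.

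Starting from Lemma~\ref{lem:atoms}, we see after $K$ steps that $\mathcal C_0$ is small. It contains $(P,\emptyset,V(P))$ for each $K$-thin piece~$P$.
\end{proof}

For $h\in\mathbb N$, let $\mathcal A_h$ consist of the pieces $P$ with total $h$ such that $\tau_P(Y)\geq h$ holds for all $Y\neq\emptyset$.

\begin{corollary}[$\RCA$]\label{cor:Ah}
Each order $\mathcal A_h$ has a reification $r$ with $r(\langle\rangle)=\eps$.
\end{corollary}
\begin{proof}
Given $P_0\in\mathcal A_h$, let $K$ exceed $|V(P_0)|$ and all values of $\tau_{P_0}$. We claim that each $P\in\mathcal A_h$ with $P_0\not\leq P$ is $K$-thin. If not, some set $U\subseteq V(P)$ with $K$ vertices on either side is contained in, or disjoint from, each low set. Take any injection $f:V(P_0)\to U$ that preserves the sides. The inequality $\tau_{P_0}(f^{-1}(Y))\leq\tau_P(Y)$ is clear if $Y$ is not low. If $Y$ is disjoint from $U$, its left side is zero. If $Y$ contains $U$, its left side is $h$, and $Y$ is non-empty. So we get $P_0\leq P$, which proves the claim.

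By Propositions~\ref{prop:higman} and~\ref{prop:thin}, the $K$-thin pieces have a reification $r_K$ with values below~$\eps$. We put $r(\langle P_0,\dots,P_n\rangle)=r_K(\langle P_1,\dots,P_n\rangle)$.
\end{proof}

The next observation accounts for the powers of $\eps$ in our result.

\begin{lemma}[$\RCA$]\label{lem:factor}
A piece $P$ with $\tau_P\geq0$ and total at most $k$ has a factorization into $k+1$ pieces from $\mathcal A_0\cup\dots\cup\mathcal A_k$.
\end{lemma}
\begin{proof}
Let $X_0$ be a maximal set with $\tau_P(X_0)=0$. If $X_i\neq V(P)$, minimize $\tau_P$ over the proper supersets of $X_i$, and let $X_{i+1}$ be a maximal set that attains the minimum. Maximality ensures $\tau_P(X_i)<\tau_P(X_{i+1})$, so we reach $V(P)$ after at most $k$ steps. We have $P[\emptyset,X_0]\in\mathcal A_0$, and $P[X_i,X_{i+1}]\in\mathcal A_h$ for $h=\tau_P(X_{i+1})-\tau_P(X_i)$. If necessary, we add empty factors, which lie in~$\mathcal A_0$.
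\end{proof}

\section{From well-foundedness to Rao's conjecture}\label{sect:upper}

We now divide a graph into a piece and a tame graph, and then combine the reifications of these parts. Consider a graph $G$ on $n$ vertices and a signing $x$ with $S=x^{-1}(1)$ and $T=x^{-1}(-1)$. The \emph{outer piece} $P(G,x)$ has sides $S$ and $T$, with $w=n-1-d_G$ on $S$ and $w=d_G$ on~$T$. If $y\sqsubseteq x$ has support $Y$, then~\eqref{eq:slack} shows
\begin{equation}\label{eq:outer}
\sigma_G(y)=\tau_{P(G,x)}(Y).
\end{equation}
The \emph{centre} $C(G,x)$ is the graph $G-(S\cup T)$. Its vertex $v$ has weight $\rho(v)$ equal to the number of non-neighbours of $v$ in $S$ minus the number of its neighbours in~$T$. We have $\sum_v|\rho(v)|\leq\sigma_G(x)$. If $z$ is a signing of the centre, extended by zeros, the definition of costs yields
\begin{equation}\label{eq:centre}
\sigma_G(x+z)=\sigma_G(x)+\sigma_{C(G,x)}(z)+\sum_v\rho(v)z_v.
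\end{equation}

\begin{lemma}[$\RCA$]\label{lem:combine}
Assume that $P(G,x)\leq P(G',x')$. Also assume that the centres, with the weights above, carry $k$-tame structures for which $C(G,x)\leq C(G',x')$ holds in~$\mathcal T_k$. Then $G\preceq G'$.
\end{lemma}
\begin{proof}
Let $f$ be the union of the two injections. Since the outer pieces have the same total, we get $\delta_f(x')=0$. We have $\delta_f(y)\geq0$ for $y\sqsubseteq x'$ by~\eqref{eq:outer}, and for $x'\sqsubseteq y$ by~\eqref{eq:centre}. Now apply Lemma~\ref{lem:uncross}(b) and Proposition~\ref{prop:criterion}.
\end{proof}

\begin{lemma}[$\RCA$]\label{lem:structure}
Let $H$ be a graph with $t\geq1$ vertices, and put $k=9t^2$. Each graph $G$ with $H\not\preceq G$ has a signing $x$ such that $\sigma_G(x)\leq k$ and $C(G,x)$ carries a $k$-tame structure.
\end{lemma}
\begin{proof}
Call a signing of $G$ \emph{cheap} if its slack is less than $t^2$. All signings of $H$ have slack less than~$t^2$. If all cheap signings vanished on some set of $t$ vertices, any bijection from $V(H)$ to that set would be a slack embedding. So there are fewer than $t$ vertices on which all cheap signings vanish.

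Pick a cheap signing $x^1$ for which $S_1=(x^1)^{-1}(1)$ has maximal cardinality, and a cheap signing $x^2$ for which $T_2=(x^2)^{-1}(-1)$ has maximal cardinality. For $x=x^1\sqcup x^2$, Lemma~\ref{lem:uncross}(a) gives $\sigma_G(x)<2t^2$. Any two vertices with values $(x^1_v,x^2_v)=(1,-1)$ form a pair that contributes $2$ to $\sigma_G(x^1)+\sigma_G(x^2)$. Hence there are at most $2t$ such vertices, and the same holds for the values $(-1,1)$. We give each of these vertices its own colour, and we do the same for those from the previous paragraph. This requires at most $5t$ colours.

Any other vertex $v$ of the centre has $x^1_v=x^2_v=0$, and it has $y_v\neq0$ for some cheap~$y$. If $y_v=-1$, then $d_G(v)<|y^{-1}(1)|+t^2\leq|S_1|+t^2$. As $x^1$ is cheap, $v$ has fewer than $t^2$ non-neighbours in~$S_1$. So it has fewer than $2t^2$ neighbours outside~$S_1$. If $y_v=1$, the complementary argument shows that $v$ has fewer than $2t^2$ non-neighbours outside~$T_2$. We use one further colour for each of the two cases. Both classes are disjoint from $S_1\cup T_2$, so that conditions (ii) and (iii) of Definition~\ref{def:tame} can be satisfied within and between them. In any other pair of classes, we take a class with at most one vertex as the columns.
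\end{proof}

\begin{proposition}[$\RCA$]\label{prop:upper}
Rao containment has a reification with $r(\langle\rangle)=\eps^\omega$. Its restriction to split graphs has one with $r(\langle\rangle)=\eps$.
\end{proposition}
\begin{proof}
For a split graph $G$, let $x$ be $1$ on the clique and $-1$ on the stable set. Then $\sigma_G(x)=0$ and the centre is empty. By Lemma~\ref{lem:combine}, the map $G\mapsto P(G,x)$ is a quasi embedding into~$\mathcal A_0$. So the second claim follows from Corollary~\ref{cor:Ah}.

Now consider a bad sequence $\langle G_0,\dots,G_n\rangle$ of arbitrary graphs. If $G_0$ has no vertices, the sequence has length one and no bad extension, and we assign zero. Otherwise put $k=9\cdot|V(G_0)|^2$. By Lemmas~\ref{lem:structure} and~\ref{lem:factor}, each $G$ with $G_0\not\preceq G$ determines $k+1$ factors of an outer piece, together with a $k$-tame centre. This gives an element $e(G)$ of the finite disjoint union
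\[
\sum_{h_0,\dots,h_k\leq k}\mathcal A_{h_0}\times\dots\times\mathcal A_{h_k}\times\mathcal T_k.
\]
Lemmas~\ref{lem:glue} and~\ref{lem:combine} show that $e$ is a quasi embedding. By Corollary~\ref{cor:Ah} and Proposition~\ref{prop:tame}, the factors of each summand have reifications $r_0,\dots,r_{k+1}$ with values at most~$\eps$.

We conclude with the usual argument for products. A \emph{box} consists of a summand and finite bad sequences $s_0,\dots,s_{k+1}$ in its factors. It \emph{contains} a tuple $q$ from this summand if each $s_i$ remains bad when $q_i$ is appended. The \emph{value} of the box is
\[
\omega^{r_0(s_0)\oplus\dots\oplus r_{k+1}(s_{k+1})}\leq\omega^{\eps\cdot(k+2)},
\]
where $\oplus$ is the natural sum. Start with a list that has one box for each summand, with all sequences empty. For $m=1,\dots,n$, take the first box on the list that contains $e(G_m)$, and replace it by $k+2$ boxes. In the $i$-th of these, the $i$-th coordinate of $e(G_m)$ is appended to $s_i$, while the other sequences are unchanged. By induction, each tuple that lies above none of $e(G_1),\dots,e(G_m)$ is contained in some box after step~$m$. Hence the next step can always be carried out.

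Let $r(\langle G_0,\dots,G_n\rangle)<\eps^\omega$ be the natural sum of the values on the final list. Each step replaces a power of $\omega$ by finitely many smaller ones. So $r$ decreases when the sequence is extended.
\end{proof}

We can now put the two bounds together.

\begin{theorem}\label{thm:main}
Rao containment is a well quasi order with maximal order type $\eps^\omega$. On split graphs, its maximal order type is~$\eps$. Over $\RCA$, Rao's conjecture is equivalent to $\WO(\eps^\omega)$, and its restriction to split graphs is equivalent to $\WO(\eps)$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:upper} yields the upper bounds on the maximal order types. Since the reifications are primitive recursive, $\RCA$ can transform an infinite bad sequence of graphs (of split graphs) into an infinite descending sequence below $\eps^\omega$ (below~$\eps$).

By Proposition~\ref{prop:lower}, the maximal order type is at least $\eps^{k+1}$ for every $k$, and hence at least $\eps^\omega$. An infinite descending sequence below $\eps^\omega$ lies below some $\eps^{k+1}$, which can be read off from its first term. In $\RCA$ we can apply the map $G_k$ to obtain an infinite bad sequence of graphs. For $k=0$ these graphs are split, which gives the remaining claims.
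\end{proof}

\begin{corollary}
Over $\ACA$, Rao's conjecture and its restriction to split graphs are both equivalent to $\WO(\eps)$. Neither is provable in $\ACA$. Over $\RCA$, the restriction to split graphs does not imply the full conjecture.
\end{corollary}
\begin{proof}
The system $\ACA$ proves that $X\cdot\omega$ and $\omega^X$ are well orders whenever $X$ is one (see~\cite{hirst}). So it derives $\WO(\eps^\omega)$ from $\WO(\eps)$. It does not prove $\WO(\eps)$, by Gentzen's analysis of arithmetic~\cite{gentzen}. For the last claim we invoke a result of L.~Carlucci, L.~Mainardi and M.~Rathjen~\cite{cmr}: if $\omega\cdot\gamma=\gamma$, the proof-theoretic ordinal of $\RCA+\WO(\gamma)$ is $\gamma^\omega$. Hence $\RCA+\WO(\eps)$ does not prove $\WO(\eps^\omega)$.
\end{proof}

To reach first order arithmetic, we restrict the growth of the graphs, as H.~Friedman did for Kruskal's theorem (see~\cite{simpson-trees}).

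\begin{corollary}\label{cor:finite}
The following is true but unprovable in $\PA$, even when restricted to split graphs: for each $c$ there is an $M$ such that any graphs $H_0,\dots,H_M$ with $|V(H_i)|\leq c+i$ admit indices $i<j$ with $H_i\preceq H_j$.
\end{corollary}
\begin{proof}
For fixed $c$, the bad sequences that obey the bound form a finitely branching tree, up to isomorphism of graphs. This tree is finite by Theorem~\ref{thm:main} and K\H{o}nig's lemma. So the statement is true.

Write $\|\gamma\|$ for the number of occurrences of $\omega$ in the hereditary Cantor normal form of $\gamma<\eps$, and $|i|$ for the binary length of~$i$. A.~Weiermann~\cite{weiermann} has shown that $\PA$ does not prove the following: for each $K$, there is a bound on the lengths of the descending sequences $\eps>\gamma_0>\gamma_1>\cdots$ with $\|\gamma_i\|\leq K+|i|^2$. The tree $T(\gamma)$ has $\|\gamma\|+1$ nodes, so the split graph $G_0(\gamma)$ has at most $8(\|\gamma\|+1)^2$ vertices. Given $K$, we can find a $c$ in $\PA$ such that $8(K+|i|^2+1)^2\leq c+i$ holds for all~$i$. By Proposition~\ref{prop:lower}, which is available in $\PA$, each sequence as in Weiermann's statement yields a bad sequence of split graphs $H_i=G_0(\gamma_i)$ with $|V(H_i)|\leq c+i$. Hence our statement implies his over~$\PA$.
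\end{proof}

\begin{thebibliography}{99}

\bibitem{altomare} C.~J.~Altomare, \emph{A semigroup proof of the bounded degree case of S.~B.~Rao's conjecture on degree sequences and a bipartite analogue}, J. Combin. Theory Ser. B \textbf{102} (2012); arXiv:1010.5481.

\bibitem{barrus} M.~D.~Barrus, \emph{The principal Erd\H{o}s--Gallai differences of a degree sequence}, 2021, arXiv:2107.07643.

\bibitem{cmr} L.~Carlucci, L.~Mainardi and M.~Rathjen, \emph{A note on the ordinal analysis of $\mathbf{RCA}_0+\mathrm{WO}(\sigma)$}, Computing with Foresight and Industry (CiE 2019), Lecture Notes in Comput. Sci., vol.~11558, Springer, 2019.

\bibitem{chudnovsky-seymour} M.~Chudnovsky and P.~Seymour, \emph{Rao's degree sequence conjecture}, J. Combin. Theory Ser. B \textbf{105} (2014), 44--92.

\bibitem{dejongh-parikh} D.~H.~J.~de~Jongh and R.~Parikh, \emph{Well-partial orderings and hierarchies}, Indag. Math. \textbf{39} (1977), 195--207.

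\bibitem{erdos-gallai} P.~Erd\H{o}s and T.~Gallai, \emph{Graphs with prescribed degrees of vertices} (Hungarian), Mat. Lapok \textbf{11} (1960), 264--274.

\bibitem{freund} A.~Freund, \emph{A mathematical commitment without computational strength}, arXiv preprint, April 2020.

\bibitem{friedman-fom} H.~Friedman, \emph{PA incompleteness}, FOM mailing list, 14 October 2007.

\bibitem{frs} H.~Friedman, N.~Robertson and P.~Seymour, \emph{The metamathematics of the graph minor theorem}, Logic and Combinatorics, Contemp. Math., vol.~65, Amer. Math. Soc., 1987, pp.~229--261.

\bibitem{gale} D.~Gale, \emph{A theorem on flows in networks}, Pacific J. Math. \textbf{7} (1957), 1073--1082.

\bibitem{gentzen} G.~Gentzen, \emph{Beweisbarkeit und Unbeweisbarkeit von Anfangsf\"allen der transfiniten Induktion in der reinen Zahlentheorie}, Math. Ann. \textbf{119} (1943), 140--161.

\bibitem{hasegawa} R.~Hasegawa, \emph{Well-ordering of algebras and Kruskal's theorem}, Logic, Language and Computation, Lecture Notes in Comput. Sci., vol.~792, Springer, 1994, pp.~133--172.

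\bibitem{hirst} J.~L.~Hirst, \emph{Reverse mathematics and ordinal exponentiation}, Ann. Pure Appl. Logic \textbf{66} (1994), 1--18.

\bibitem{kriz-thomas} I.~K\v{r}\'i\v{z} and R.~Thomas, \emph{Ordinal types in Ramsey theory and well-partial-ordering theory}, Mathematics of Ramsey Theory, Springer, 1990, pp.~57--95.

\bibitem{krombholz-rathjen} M.~Krombholz and M.~Rathjen, \emph{Upper bounds on the graph minor theorem}, Well-Quasi Orders in Computation, Logic, Language and Reasoning, Trends in Logic, vol.~53, Springer, 2020, pp.~145--159.

\bibitem{paris-harrington} J.~Paris and L.~Harrington, \emph{A mathematical incompleteness in Peano arithmetic}, Handbook of Mathematical Logic, North-Holland, 1977, pp.~1133--1142.

\bibitem{rao} S.~B.~Rao, \emph{Towards a theory of forcibly hereditary $P$-graphic sequences}, Combinatorics and Graph Theory, Lecture Notes in Math., vol.~885, Springer, 1981, pp.~441--458.

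\bibitem{rathjen-weiermann} M.~Rathjen and A.~Weiermann, \emph{Proof-theoretic investigations on Kruskal's theorem}, Ann. Pure Appl. Logic \textbf{60} (1993), 49--88.

\bibitem{ryser} H.~J.~Ryser, \emph{Combinatorial properties of matrices of zeros and ones}, Canad. J. Math. \textbf{9} (1957), 371--377.

\bibitem{schuette-simpson} K.~Sch\"utte and S.~G.~Simpson, \emph{Ein in der reinen Zahlentheorie unbeweisbarer Satz \"uber endliche Folgen von nat\"urlichen Zahlen}, Arch. Math. Logik Grundlag. \textbf{25} (1985), 75--89.

\bibitem{simpson-trees} S.~G.~Simpson, \emph{Nonprovability of certain combinatorial properties of finite trees}, Harvey Friedman's Research on the Foundations of Mathematics, North-Holland, 1985, pp.~87--117.

\bibitem{simpson-hilbert} S.~G.~Simpson, \emph{Ordinal numbers and the Hilbert basis theorem}, J. Symbolic Logic \textbf{53} (1988), 961--974.

\bibitem{simpson-book} S.~G.~Simpson, \emph{Subsystems of second order arithmetic}, second ed., Cambridge University Press, 2009.

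\bibitem{sivaraman} V.~Sivaraman, \emph{Two short proofs of the bounded case of S.~B.~Rao's degree sequence conjecture}, Discrete Math. \textbf{313} (2013); arXiv:1112.3920.

\bibitem{tutte} W.~T.~Tutte, \emph{The factors of graphs}, Canad. J. Math. \textbf{4} (1952), 314--328.

\bibitem{weiermann} A.~Weiermann, \emph{An application of graphical enumeration to PA}, J. Symbolic Logic \textbf{68} (2003), 5--16.

\end{thebibliography}

\end{document}
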